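# Proof of the Hopping Law for Hostile Reaction-Diffusion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particles that diffuse, reproduce on sparse random oases, die in the surrounding desert, and compete everywhere. Missel and Dahmen argued heuristically that, at very high growth rate, the invasion time per unit length is the time for one critical hop divided by a percolation correlation length. We prove this law for the interacting particle system itself, at large carrying capacity and for every growth rate above the one-oasis threshold. In two dimensions it holds up to constant factors. In higher dimensions it is a lower bound up to a constant factor, and the critical hop gives the correct exponential order. Competition, local extinction and the influence of neighboring oases are all retained.

## I. INTRODUCTION

### A. Populations in Hostile Environments

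Reaction-diffusion models with spatially varying rates describe populations that can grow only in favorable patches. One patch (an "oasis") in lethal surroundings (a "desert") has been studied in mean-field theory [1] and with discrete particles [2,3]. When oases are many but sparse, the population advances only when a stray particle survives the trip between two of them.

Missel and Dahmen [4] treated this regime by analogy with hopping conduction [5]. For the time to travel a distance $L$ they proposed

$$\frac{\langle T_{\rm infection}(L)\rangle}{L}\simeq\frac{\langle T(R_{\max})\rangle}{L_0},\qquad L_0\simeq\frac{(\kappa R_{\max})^{\nu}}{n^{1/d}}.\tag{1}$$

Here $n$ is the oasis density, $R_{\max}$ the critical distance of continuum percolation, $\langle T(R)\rangle$ the two-oasis passage time, and $1/\kappa$ the decay length in the desert.

Their argument assumes a very high growth rate, replaces competition by a linear source, neglects extinction, and replaces the oasis network by a lattice of critical links. They tested (1) on a reduced model with independent exponential passage times. The ratio of its two sides drifted upward with $\kappa R_{\max}$, leaving open whether it stays bounded.

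The closest rigorous work concerns independent passage times on planar lattices. For times equal to 0 or 1, Chayes, Chayes and Durrett [6] showed that the time constant is comparable to the inverse correlation length, and Yao [7] obtained sharp asymptotics on the triangular lattice. Broad distributions have been studied numerically [8]. We know of no earlier proof of (1), for either the particle system or the reduced model.

### B. The Model and the Main Result

Let $d\ge2$, and choose units in which the diffusion constant and the desert death rate are 1, so that $\kappa=1$. The oases are balls of radius $a$, centered at the origin and at the points of a Poisson process of density $n$.

Particles diffuse with generator $\nabla^2$. They split in two at rate $y$ on the oases and die at rate 1 in the desert. Particle $i$ also dies at rate $bN_i$, where $N_i$ is the number of other particles within distance $\ell_0$. Put $K=1/b\ge1$. We start with $\lceil K\rceil$ particles at the origin, and let $T(L)$ be the first time a particle reaches distance $L$.

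We assume $y>y_c$, meaning that $\nabla^2+y\mathbf 1_{|x|\le a}-\mathbf 1_{|x|>a}$ has a positive eigenvalue. Unless otherwise indicated, positive constants $c,C,C_j$ depend only on $d,y,a,\ell_0$. Define

$$G(r)=(1+r)^{-(d-1)/2}e^{-r},\qquad \tau(r)=\frac{1}{KG(r)}.\tag{2}$$

The source strength of Ref. [4] is proportional to $K$, so its two-oasis time is $\tau(r)$ up to constant factors.

Let $\Gamma(r)$ be the graph linking centers at distance at most $r$. Let $R=R_{\max}\propto n^{-1/d}$ be its percolation threshold. For $r<R$, the correlation length is defined by

$$\frac1{\xi(r)}=\liminf_{L\to\infty}-\frac1L\ln P\big(0\text{ is connected to distance }L\text{ in }\Gamma(r)\big).\tag{3}$$

It is positive and finite [9]. We set $L_0=\xi(R-1)$, the length whose scaling form appears in (1). For upper bounds on $T(L)$ we work in the range

$$\tau(R)\ge R^{C_0},\qquad R\ln^2R\le K.\tag{4}$$

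This range begins at $R=\ln K+O(\ln\ln K)$, just beyond the distance at which hops become rare. It extends to $R\approx K/\ln^2K$.

**Theorem.** *There are constants $c,C,C_0$ with the following properties. Probabilities refer to both the oases and the particles.*

*(a) For $d\ge2$, all $K\ge1$ and all large $R$, almost surely*
$$\liminf_{L\to\infty}\frac{T(L)}L\ge c\,\frac{\tau(R)}{L_0}.$$

*(b) For $d=2$, with probability tending to one as $R\to\infty$ in the range (4),*
$$c\,\frac{\tau(R)}{L_0}\le\liminf_{L\to\infty}\frac{T(L)}L\le\limsup_{L\to\infty}\frac{T(L)}L\le C\,\frac{\tau(R)}{L_0}.$$

*(c) For $d\ge3$ and each $\epsilon>0$, with probability tending to one in the same limit, the lower and upper limits both lie between $e^{-\epsilon R}\tau(R)$ and $e^{\epsilon R}\tau(R)$.*

The paper proceeds from one oasis to many. Section II bounds the density and shows that a populated oasis persists. Section III bounds the time for a hop. Section IV connects the dynamics to percolation and proves the theorem, and Section V discusses what remains open. Three longer calculations are in the appendices.

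## II. LIFE NEAR A SINGLE OASIS

In Sections II and III the centers are fixed, and $\rho$ is a large working length satisfying

$$\rho\ln\rho\le K\le e^{2\rho}.\tag{5}$$

Under (4), $\rho=\Lambda R$ is allowed for any fixed $\Lambda\ge1$. We write $\mathcal L$ for the generator of the particle system. A *cell* is a cube of diameter less than $\ell_0$ in a fixed grid.

### A. Local Bounds on Probabilities

Events in separate regions are not independent, so we need a substitute for independence.

If $F$ is a $C^2$ function of time and of the particles in a closed set $B$, then $F-\int(\partial_t+\mathcal L)F\,dt$ is a local martingale. A process *lives in* $B\times[t_1,t_2]$ if it is a finite linear combination of increments of such martingales between stopping times in $[t_1,t_2]$.

An event has *local probability at most $\delta$* in that region if some process $X$ living there satisfies $\delta+X\ge0$ always, and $\delta+X_{t_2}\ge1$ on the event. Three rules follow.

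1. Local probabilities add under unions.
2. Suppose $F\ge0$ and $(\partial_t+\mathcal L)F\le0$ between two stopping times, with $F\le\delta$ at the first. Then the event that $F\ge1$ at the second has local probability at most $\delta$.
3. If $j$ events have local probability at most $\delta$ in disjoint space-time regions, they all occur with probability at most $\delta^j$.

For the third rule, note that each birth or death occurs at one location and each particle has its own Brownian motion. The $j$ processes therefore have zero covariation. The product of the factors $\delta+X$ is then a nonnegative local martingale starting from $\delta^j$.

### B. Competition Limits the Density

Let $s(x)$ be the distance from $x$ to the nearest center, or $\rho$ if that is smaller. For a constant $A$, put

$$v(s)=A\Big[e^{-s/10}+\frac{b\rho}{1+s}\Big],\qquad V(x)=v(s(x))\le2A.$$

A region is *calm* if every particle in it has $bN_i\le V(x_i)$.

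**Lemma 1.** *If $A$ is large enough, then for all $x_0$ and $t_0\ge0$, the event that the unit ball about $x_0$ is not calm at some time in $[t_0,t_0+1]$ has local probability at most $e^{-6\rho}$ in $B(x_0,\rho)\times[t_0-\rho,t_0+1]$.*

*Proof.* We use a cutoff of the kind familiar from Keller–Osserman estimates. Write $s=s(x_0)$ and $\sigma=(1+|x-x_0|^2+(t-t_0)^2)^{1/2}$. Let $\zeta\in[0,1]$ be a fixed smooth function of $\sigma-\sigma_0$, equal to 1 for $\sigma\le\sigma_0$ and to 0 for $\sigma\ge\sigma_0+1$.

For any $k$ particles in one cell, put $\Sigma=\sum\zeta_i^2$. Then $N_i\ge k-1$ and $k\sum\zeta_i^4\ge\Sigma^2$, so

$$\sum\big(C\zeta_i^2-cbN_i\zeta_i^4\big)\le(C+c)\Sigma-cb\Sigma^2\le C'K.\tag{6}$$

For $Z=\prod_i(1+\psi(x_i,t))$ with $\psi\ge0$,

$$\frac{(\partial_t+\mathcal L)Z}{Z}=\sum_i\left[\frac{(\partial_t+\nabla^2-\mathbf 1_{\rm desert}-bN_i)\psi}{1+\psi}+y\mathbf 1_{\rm oasis}\psi\right](x_i).\tag{7}$$

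Run $Z$ from time $\max(0,t_0-\sigma_0-1)$. We bound the local probability $P_k$ that $B(x_0,\ell_0+1)$ holds more than $k$ particles at some time in $[t_0,t_0+1]$. Fix a large constant $s_0$.

If $s\le s_0$, take $\psi=\zeta^4$ and $\sigma_0=\ell_0+3$. The derivatives of $\psi$ in (7) are $O(\zeta^2)$, so (6) bounds (7) by $CK$. Initially $Z\le2^{\lceil K\rceil}$. Hence $P_k\le e^{CK}2^{-k}$.

If $s>s_0$, take $\psi=\zeta^4e^{s/8-\sigma/2}$ and $\sigma_0=s/2$. The support of $\psi$ lies in the desert, and initially $Z=1$. Where $\sigma\le\sigma_0$ we have $(\partial_t+\nabla^2)\psi\le3\psi/4$, so those particles contribute negatively to (7).

Each remaining particle contributes at most $e^{-s/8}(C\zeta_i^2-cbN_i\zeta_i^4)$. By (6), the total is at most $CKs^de^{-s/8}$. On the ball and time interval in question, $\psi\ge e^{s/10}$. Hence $P_k\le\exp(CKe^{-s/10}-ks/10)$.

In both cases $P_k\le e^{-6\rho}$ for $k=C[Ke^{-s/10}+\rho/(1+s)]$. Since $|s(x)-s|\le1$ on the unit ball, the lemma follows. ∎

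### C. Persistence

Because $y>y_c$, we can choose $0<y'<y$, $\gamma\in(0,1)$, $a_1>a+1$, and a smooth compactly supported $\varphi\ge0$, positive for $|x|\le a_1+\ell_0$, such that

$$\nabla^2\varphi+\big(U_1-2A\mathbf 1_{|x|>a_1}\big)\varphi\ge2\gamma\varphi,\qquad U_1=y'\mathbf 1_{|x|\le a}-\mathbf 1_{|x|>a}.\tag{8}$$

To construct $\varphi$, reduce $y$ and $a$ slightly. The top Dirichlet eigenvalue on a large ball of radius $a_1-1$ is still at least some $2\gamma>0$. Add killing at rate $2A$ outside this ball, and take the ground state on the ball of radius $a_1+\ell_0+1$. Its eigenvalue is also at least $2\gamma$, by the variational principle. Extending it by zero gives a subsolution, and mollifying on a small scale gives (8).

Let $\theta=\min(1/2,1-y'/y)$, and normalize so that $\varphi\le\theta/2$. Fix a center $o$. For $0\le u\le\theta$, put $\Phi_u=\prod_i(1-u(x_i))$. Since $y(1-u)\ge y'$, direct calculation gives

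$$\mathcal L\Phi_u\le-\Phi_u\sum_i\frac{\mathcal A_iu}{1-u(x_i)},\qquad \mathcal A_iu=\big[\nabla^2+U_1(\cdot-o)-bN_i\big]u(x_i).\tag{9}$$

Write $\varphi_o=\varphi(\cdot-o)$, $M_o=\sum_i\varphi_o(x_i)$ and $\Phi=\Phi_{\varphi_o}$. Then $e^{-2M_o}\le\Phi\le e^{-M_o}$.

Choose a constant $m\le\varphi(0)$ so small that $M_o\le mK$ forces $bN_i\le\gamma$ within distance $a_1$ of $o$. By (8),

$$\mathcal A_i\varphi_o\ge\gamma\varphi_o(x_i)\quad\text{if the support of }\varphi_o\text{ is calm and }M_o\le mK.\tag{10}$$

Put $q=e^{-mK/8}$. Call $o$ *alive* if $\Phi\le q$, and *established* if $\Phi\le q^2$. An alive oasis has $M_o\ge mK/16$, and one that is not established has $M_o\le mK$. The origin is established at time zero. These notions do not depend on $\rho$.

**Lemma 2.** *Suppose $o$ is established at a stopping time in $[t_1-\Delta,t_1-\Delta/2]$. Consider the event that the support of $\varphi_o$ then stays calm until $t_1$, yet $o$ ceases to be alive by $t_1$ or is not established at $t_1$. Its local probability is at most $q+e^{-\Delta/2}+2q^2\Delta$.*

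*Proof.* While the region is calm and $o$ is alive, we have $\mathcal L\Phi\le-\Phi+q^4$. For $M_o\le mK$ this follows from (9), (10) and $\gamma M_o\ge1$. For $M_o>mK$, Eqs. (8) and (9) give $\mathcal L\Phi+\Phi\le(4AM_o+1)e^{-M_o}\le q^4$.

Now apply rule 2 to $[\Phi+q^4(t_1-t)]/q$ and to $[e^{t-t_1}\Phi+q^4(t_1-t)]/q^2$. ∎

## III. THE HOP BETWEEN TWO OASES

### A. The Time for One Hop

Consider a link $e$ from a center $o'$ to a center $o$, of length $r\le2\rho$. Let $\mathcal N_e$ count the centers within $4\rho$ of its midpoint. Let $h$ be the bounded solution of

$$\big(1+V+\rho^{-1}+\varphi_{o'}-\nabla^2\big)h=\varphi_o.\tag{11}$$

Since $V$ is Lipschitz, $h$ is $C^2$. The maximum principle gives $0\le h\le\theta/2$ and $h\le CG(|x-o|)$. Appendix A shows that each nearby oasis costs only a constant factor:

$$h\ge h_0:=e^{-C\mathcal N_e}G(r)\quad\text{on the support of }\varphi_{o'}.\tag{12}$$

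With $C_1$ large, define the *cost* of the link by

$$t_e=e^{C_1\mathcal N_e}\tau(r)+C_1\rho^2.\tag{13}$$

**Lemma 3.** *If $t_e\le e^{2\rho}$, there is a function $F$ of the particles in $B(o,5\rho)$ with two properties. First, $\mathcal LF\ge1$ while this ball is calm, $o'$ is alive and $o$ is not established. Second, starting from a calm state, $0\le F\le t_e$ up to and including the time when calm fails.*

*Proof.* Let $f$ be smooth and convex, with $f=0$ on $[0,h_0/4]$, $0\le f'\le1$ and $f(h_0)\ge h_0/2$. Put $\tilde h=f(h)$. Since $h_0\ge1/(Kt_e)\ge e^{-4\rho}$, its support lies in $B(o,5\rho)$. Convexity and $hf'(h)\ge f(h)$ give

$$\nabla^2\tilde h\ge(1+V+\rho^{-1}+\varphi_{o'})\tilde h-\varphi_o.$$

Set $u=\varphi_o+\gamma\tilde h/2$ and $Y=\sum_iu(x_i)$. Under the stated conditions, (10) and (12) yield

$$\mathcal A_iu\ge\frac{u(x_i)}\rho+\frac{\gamma h_0}4\varphi_{o'}(x_i).$$

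Put $g=\gamma mKh_0/64$. Since $o'$ is alive, (9) gives $\mathcal L\Phi_{\lambda u}\le-\lambda\Phi_{\lambda u}(Y/\rho+g)$ for $0<\lambda\le1$. Define

$$F=\frac{1-\Phi_u}{g}+2\rho\int_0^1(1-\Phi_{\lambda u})\frac{d\lambda}\lambda.$$

The first term accounts for the wait for a migrant, and the second for the growth of its descendants. Using $\Phi_{\lambda u}\ge e^{-2\lambda Y}$, we find

$$\mathcal LF\ge e^{-2Y}+2Y\int_0^1e^{-2\lambda Y}d\lambda=1.$$

Also $1-\Phi_{\lambda u}\le\min(1,\lambda Y)$, so $F\le1/g+2\rho(1+\ln_+Y)$. A calm cell holds $O(K)$ particles, and $Y$ has jumps of size at most 1. Thus $Y\le CK$ through the time when calm fails. Since $\ln K\le2\rho$, we obtain $F\le t_e$. ∎

### B. A Chain of Hops

**Proposition 4.** *Take a chain of links of length at most $2\rho$ and total cost $\Theta$, and let $\rho^2\le\Delta\le e^{2\rho}$. Consider the event that its first oasis is established at $t_0$, but one of its oases is not established at $t_0+\Delta$. This event has local probability at most*
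$$2\Theta/\Delta+e^{-\rho}$$
*in the $7\rho$-neighborhood of the chain during $[t_0-\rho,t_0+\Delta+1]$.*

*Proof.* We may assume $\Theta\le\Delta$, so the chain has at most $e^{2\rho}$ oases. Begin each hop when the preceding hop has established its target. Stop if the $5\rho$-neighborhood ceases to be calm, or if an oasis already reached ceases to be alive.

Let $X^e$ be the martingale part of the increment of $F$ during hop $e$. By Lemma 3, $t_e-X^e$ is at least the time spent on that hop. Hence $\Theta-\sum_eX^e$ is at least the total time spent. The event that the procedure is still running at $t_0+\Delta/2$ therefore has local probability at most $2\Theta/\Delta$.

Lemmas 1 and 2 cover every other way to fail. Together they contribute at most

$$C\rho^de^{4\rho}e^{-6\rho}+e^{2\rho}\big(q+e^{-\rho^2/2}+2q^2e^{2\rho}\big)\le e^{-\rho},$$

where we used $K\ge\rho\ln\rho$. ∎

## IV. FROM SINGLE HOPS TO A MACROSCOPIC SYSTEM

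### A. An Exact Connection with Percolation

The next inequality makes the linear source of Ref. [4] into a rigorous bound. It holds for any fixed arrangement of centers whose number grows at most polynomially with distance.

Given $\alpha>0$, link each pair of centers at distance $r$ independently with probability $1-e^{-\alpha G(r)}$. Call the centers of norm at least $L$ *targets*. Let $\mathcal C$ consist of the targets and all centers connected to them. Let $r_L$ be the largest distance from a point of the sphere $|x|=L$ to the set of targets.

**Proposition 5.** *For every such arrangement,*
$$E\,e^{-C_2KT(L)/\alpha}\le\frac{C(1+K/\alpha)}{G(r_L)}\,P(0\in\mathcal C).\tag{14}$$

*Proof.* Applying $(1-\nabla^2)^{-1}$ to a smooth bump gives a function $p$ with $\nabla^2p\le p$, $p(x)\asymp G(|x|)$, and $p\ge1$ for $|x|\le a$. Put

$$u=\sum_{o\in\mathcal C}p(\cdot-o),\qquad Y=\sum_iu(x_i),\qquad f(Y)=1-(1-Y)_+^3.$$

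Let $\Psi$ be the average of $f(Y)$ over the links. Since $f$ is increasing and concave,

$$\mathcal Lf(Y)\le f'(Y)\,\mathcal LY\le f'(Y)\sum_{x_i\in\text{oases}}(y+1-bN_i)_+\,u(x_i).$$

Each cell contains at most $(y+1)K+1$ particles with $bN_i<y+1$. Thus at most $CK$ particles per oasis contribute, however crowded it is.

Let $S$ be the set of centers whose oases contain a particle. If $S$ meets $\mathcal C$, then $f(Y)=1$ and $f'(Y)=0$. In particular, $\mathcal L\Psi\le0$ when $S$ contains a target.

Otherwise, let $\mathcal C'$ be the cluster of the targets after deleting $S$, and put

$$W=\sum_{o'\in S}\sum_{o\in\mathcal C'}G(|o-o'|).$$

Given $\mathcal C'$, the event $S\cap\mathcal C=\emptyset$ has probability $e^{-\alpha W}$, and on this event $\mathcal C=\mathcal C'$. Consequently

$$E[W;\,S\cap\mathcal C=\emptyset]=E[We^{-\alpha W}]\le\frac{E[1-e^{-\alpha W}]}{\alpha}=\frac{P(S\cap\mathcal C\ne\emptyset)}\alpha.\tag{15}$$

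It follows that $\mathcal L\Psi\le(C_2K/\alpha)\Psi$, so $e^{-C_2Kt/\alpha}\Psi$ is a bounded supermartingale. At time $T(L)$ we have $\Psi\ge cG(r_L)$. Initially, (15) with $S=\{0\}$ gives $\Psi\le(1+CK/\alpha)P(0\in\mathcal C)$. Optional stopping proves (14). ∎

The random links can be replaced by a sharp distance cutoff, at the price of a bounded shift. Appendix B proves the following.

**Lemma 6.** *There is $C_3$ such that, for large $R$ and $3R/4\le r<R$, the choice $\alpha=1/G(r-C_3)$ gives $P(0\in\mathcal C)\le e^{-L/(3\xi(r))}$ for all large $L$. This probability is averaged over the oases.*

*Proof of the lower bounds in the theorem.* With this choice, $\alpha/K\asymp\tau(r)$. The Poisson void probability shows that, almost surely, $r_L\le\ln L$ for all large integers $L$.

Average (14) over arrangements with $r_L\le\ln L$ and apply Markov's inequality. For small $c$, the probability that $r_L\le\ln L$ and $T(L)\le c\tau(r)L/\xi(r)$ decays exponentially in $L$. By Borel–Cantelli and the monotonicity of $T$,

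$$\liminf_{L\to\infty}\frac{T(L)}L\ge c\,\frac{\tau(r)}{\xi(r)}\quad\text{almost surely}.\tag{16}$$

Taking $r=R-1$ proves (a) and the lower bound in (b). For (c), we may assume $\epsilon\le1/4$ and take $r=(1-\epsilon/2)R$. By scaling, $\xi(r)/R$ then depends only on $\epsilon$ and $d$. ∎

### B. A Backbone of Cheap Links

For the upper bounds we need an inexpensive route to infinity. We use a result of Penrose and Pisztora [10]:

**(PP)** Fix $r/R>1$ and $\beta\in(0,1)$. With probability tending to one as $s/R\to\infty$, the restriction of $\Gamma(r)$ to a cube of side $s$ has exactly one component of diameter at least $\beta s$.

In the next lemma, costs are computed with $\rho=R$. The extra center at the origin increases any $\mathcal N_e$ by at most one, and we absorb this into the constants.

**Lemma 7.** *Assume (4), fix $\delta>0$, and let $R$ be large. The sites $\mathbf v$ of a planar square grid of spacing $\ell\ge R$ can be classified so that:*

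- *Each site is good with probability at least $1-\delta$, and its status depends only on centers within $3d\ell$.*
- *Within that distance, a good site carries a connected graph $H_{\mathbf v}$ of diameter at least $\ell/2$. Its links have length at most $2R$ and total cost at most $\Theta$.*
- *The graphs of neighboring good sites share a vertex.*

*For $d=2$ we can take $\Theta=C_\delta\tau(R)$, with $cL_0\le\ell\le R^C$ and $\ell/R\to\infty$. For $d\ge3$ we can take $\Theta=e^{\epsilon R}\tau(R)$ and $\ell=C_{\delta,\epsilon}R$.*

*Proof.* The planar case is in Appendix C. For $d\ge3$, use $\Gamma((1+\epsilon/2)R)$. Require that each of the cubes of sides $\ell$ and $3\ell$ about $\mathbf v$ contain exactly one component of diameter at least $\ell/2$. By (PP), this has probability at least $1-\delta/2$ if $\ell/R$ is a large constant.

Let $H_{\mathbf v}$ be the component in the larger cube. For neighboring sites, both graphs contain the component in either smaller cube.

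The expected cost of all links in the larger cube is at most $C_{\delta,\epsilon}e^{\epsilon R/2}\tau(R)$, since $\mathcal N_e$ has bounded exponential moments. By Markov's inequality we may also require that this cost be at most $\Theta$. ∎

### C. Dynamics Along the Backbone

We use the contour argument for oriented percolation [11] twice, in the following form. Some sites $(k,l)$ of the nonnegative quadrant are *bad*. A site is *wet* if it can be reached from $(0,0)$ by steps $(1,0)$ and $(0,1)$, none taken from a bad site.

**Lemma 8.** *Suppose any $j$ sites are all bad with probability at most $6^{-4j}$, and no site with $k+l<J$ is bad. Then, with probability at least $1-2^{1-J}$, for every $k$ there is a wet site $(k,l)$ with $l\le k$.*

*Proof.* Attach the square $[k,k+1]\times[l,l+1]$ to each wet site. Follow the boundary of their union from the origin, keeping the union on the left and repeating no edge. Every step up or left borders a bad square.

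If the path returns to the diagonal after $j$ steps, half of them are up or left. It then specifies at least $j/4$ bad sites, and $j\ge J$. A return therefore has probability at most $\sum_{j\ge J}3^j6^{-j}=2^{1-J}$.

Otherwise the path is infinite and stays below the diagonal. The squares above its rightward steps are the required wet sites. ∎

*Proof of the upper bounds in the theorem.* Fix an integer $J$.

**Choosing the route.** Any $j$ grid sites include at least $j/C$ whose statuses in Lemma 7 are independent. Choose $\delta$ small, and apply Lemma 8 with the first $J$ diagonals declared good. With probability at least $1-2^{1-J}$, there is an infinite directed path of good sites $\mathbf v_0,\mathbf v_1,\ldots$ starting on diagonal $J$.

Pick $o_k\in H_{\mathbf v_k}$. Then $o_k$ is joined to $o_{k+1}$ by a chain in $H_{\mathbf v_k}\cup H_{\mathbf v_{k+1}}$ of cost at most $2\Theta$.

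**Reaching the route.** Take $\Lambda$ large, independently of $R$. Outside an event of probability $2^{-J}+o(1)$, the origin is joined to $o_0$ in $\Gamma(\Lambda R)$ within a cube of side $CJ\ell$. For $d\ge3$, one link suffices. For $d=2$, the origin is in an infinite cluster with probability tending to one as $\Lambda\to\infty$, and (PP) joins it to $H_{\mathbf v_0}$.

Use $\rho=\Lambda R$ for this first journey. All links in the cube have expected total cost $e^{\rho+o(\rho)}$, so their cost is at most $e^{3\rho/2}$ with probability $1-o(1)$. Proposition 4 then shows that $o_0$ is established at time $t_0=e^{2\rho}$ with probability $1-o(1)$.

**Following the route.** Fix the oases and return to $\rho=R$. Define $t_1,t_2,\ldots$ by taking $J$ steps of duration $e^{2R}$, followed by steps of duration $\Delta=C_4\Theta$.

Call $(k,l)$ bad if $o_k$ is established at $t_{k+l}$, but at least one of $o_k,o_{k+1}$ is not established at $t_{k+l+1}$. By Proposition 4, the first $J$ diagonals contain no bad site with probability $1-o(1)$. Every later site is bad with local probability at most $4/C_4+e^{-R}$.

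Because the route is directed, each of the associated space-time regions meets only a bounded number of others. For large $C_4$, rule 3 of Section II A therefore gives the hypothesis of Lemma 8. At a wet site $(k,l)$, the oasis $o_k$ is established at $t_{k+l}$. Thus every $o_k$ has been established by time $t_{2k}$.

Since $|o_k|\ge k\ell/\sqrt2-C\ell$, we conclude that

$$\limsup_{L\to\infty}\frac{T(L)}L\le C\,\frac\Theta\ell\tag{17}$$

with probability at least $1-5\cdot2^{-J}-o(1)$. The constant does not depend on $J$, which was arbitrary. Lemma 7 now gives (b) and (c). ∎

## V. CONCLUSIONS AND OPEN PROBLEMS

In the plane, the hopping law gives the invasion time of the full particle system, including the correlation-length prefactor, up to constants. A very high growth rate is unnecessary: any fixed $y>y_c$ suffices in the range (4).

The proof also covers the reduced model, with independent exponential passage times of mean comparable to $\tau(r)$. For an infected set $S$, take $\Psi=P(S\cap\mathcal C\ne\emptyset)$. Its drift is at most $CK\,E[W;S\cap\mathcal C=\emptyset]$, so (15) gives the lower bound. The law of large numbers along the route gives the upper bound. The planar ratio that drifted upward in Ref. [4] therefore stays bounded when $L_0$ is the true correlation length.

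We have not proved that $T(L)/L$ converges, identified the constant, or proved the power law for $L_0$, which is a question about percolation alone. The matching prefactor in the upper bound for $d\ge3$ is also not obtained. Finally, for $R$ of order $K$ or larger we expect oases to die as quickly as they infect their neighbors, so that a different law should apply.

## APPENDIX A: DERIVATION OF THE LOWER BOUND ON $h$

The Feynman–Kac formula gives

$$h(x)=\int_0^\infty\!dt\int\!dx'\,\frac{e^{-t-|x-x'|^2/4t}}{(4\pi t)^{d/2}}\,\varphi_o(x')\,E\exp\Big[-\int_0^t\big(V+\rho^{-1}+\varphi_{o'}\big)\Big],$$

where the last integral runs along a Brownian bridge from $x$ to $x'$. For bounded $r$, Eq. (12) follows because the potential is bounded.

For large $r$, put $r'=|x-x'|=r+O(1)$, and keep only $r'/2\le t\le r'/2+\sqrt{r'}$. Here $t+r'^2/4t\le r'+2$. Without the expectation, this range contributes at least $cG(r)$. It remains to bound the expectation below by $e^{-C\mathcal N_e}$.

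With probability at least $1/2$, the bridge stays within $\rho$ of the segment from $x$ to $x'$. In that region,

$$V\le v(\rho)+\sum_{o''}v(|\cdot-o''|)\,\mathbf 1_{|\cdot-o''|\le\rho},$$

where the sum runs over the $\mathcal N_e$ centers near the link.

Project the bridge onto the direction of the segment. The one-dimensional heat kernel $k_t$ satisfies

$$\int_0^tk_s(w)\,k_{t-s}(r'-w)\,ds=\frac12\int_{|w|+|r'-w|}^\infty k_t(w')\,dw'\le\frac t{r'}\,k_t(r'),$$

where the equality follows by Laplace transformation. The projected bridge therefore has mean occupation density at most $t/r'\le1$.

Since $v$ is decreasing, each center contributes at most $2\int_0^\rho v\le C$ to the mean exponent, by (5). The terms $v(\rho)$, $\rho^{-1}$ and $\varphi_{o'}$ contribute $O(1)$. Jensen's inequality, conditioned on the bridge staying near the segment, proves (12).

## APPENDIX B: COMPARISON OF RANDOM AND SHARP LINKS

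We prove Lemma 6 by comparing derivatives, following the method of Aizenman and Grimmett [12] and its continuum version [13]. The additional point needed here is that the ratio of the derivatives is $O(1/R)$.

Take $R/2\le r_1\le R$ and $0\le s\le1$. Link Poisson points independently, with probability $\phi_s(x)=1$ for separation $|x|\le r_1$ and $\phi_s(x)=se^{-(|x|-r_1)}$ otherwise. For $\alpha=1/G(r_1)$, the links of Proposition 5 are dominated by $\phi_1$.

Let $P(n',s)$ be the probability, at density $n'\in[n,2n]$, that a point of $B(0,r_1)$ is connected to a target. We claim that

$$\partial_sP\le\frac CR\,n'\partial_{n'}P.\tag{B1}$$

By the Russo and Mecke formulas [14], $n'\partial_{n'}P$ is the mean number of *pivotal* points, those whose removal destroys the connection. Similarly,

$$\partial_sP\le n'^2\iint\partial_s\phi_s(x-x')\,\Pi(x,x')\,dx\,dx',\qquad \Pi(x,x')=E\big[\mathbf 1_{\rm no\ connection}\,\chi(x)\chi'(x')\big].$$

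Here $\chi(x)$ is the conditional probability that a point added at $x$ lies in $B(0,r_1)$ or links to the cluster of that ball. The function $\chi'$ is defined in the same way for the targets.

**Gaining the factor $1/R$.** Divide space into a fixed number of cones with apex $x$, each of positive solid angle and angular diameter at most $60^\circ$. If $o$ and $x+w$ lie in the same cone, then $|o-x-w|\le\max(|o-x|,|w|)$. For $|w|\le r_1$, moving from $x$ to $x+w$ therefore cannot decrease the probability of linking to any point of that cone. The same holds for the condition of lying within $r_1$ of the origin.

A union bound over the cones gives

$$\chi(x)\le CR^{-d}\int_{|w|\le r_1}\chi(x+w)\,dw.$$

The function $\partial_s\phi_s$ has integral $O(R^{d-1})$ and an exponential tail. After this averaging, we may replace it in the double integral by

$$\frac CR\,e^{-(|x-x'|-2R)_+/2}.\tag{B2}$$

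**Converting links to points.** Tile space by cubes of side $R/(4d)$. Points in equal or face-adjacent cubes are always linked. Join cubes $Q,Q'$ by a chain $Q_0=Q,\ldots,Q_j=Q'$ of equal or adjacent cubes, with $1\le j\le C(1+\operatorname{dist}(Q,Q')/R)$. Choose its shape as a function of $Q'-Q$ only.

Add one uniform point for each cube of the chain. Then $n'^2\int_Q\int_{Q'}\Pi$ is at most $C$ times the probability that these additions create a connection.

If they do, take a minimal subset of the added points that suffices. When only that subset is added, all its members are pivotal. A cube holds at most two pivotal points, since a shortest connecting path visits a clique at most twice. Summing over subsets and applying the Mecke formula gives

$$n'^2\int_Q\int_{Q'}\Pi\le C^j\sum_{i=0}^jE[\text{number of pivotal points in }Q_i].$$

Sum over $Q$ at fixed $Q'-Q$, and then over $Q'-Q$ with the weight (B2). For large $R$, the decay of (B2) overcomes $C^j$. This proves (B1).

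Integrating (B1) gives $P(n,1)\le P(ne^{C/R},0)$. By dilation, the right side is at most the probability in (3) with $r=r_1+C_3$.

Finally, let $\vartheta(L)$ be the probability that a center added at the origin connects to distance $L$ under $\phi_1$. The Mecke formula and Cauchy–Schwarz give

$$n|B(0,r_1)|\,\vartheta(L+r_1)\le E\big[\text{number of points in }B(0,r_1);\ \text{connection}\big]\le C\sqrt{P(n,1)}.$$

Lemma 6 follows from the definition of $\xi(r)$.

## APPENDIX C: CHEAP CIRCUITS IN TWO DIMENSIONS

Measure lengths in units of $R$, and put $\varepsilon=1/R$. Draw a disc of radius $1/2$ about each Poisson center. Let $\pi(s,s')$ be the probability that the annulus with radii $s,s'$ is crossed by four alternating occupied and vacant arms. Put $w(s)=1/[s^2\pi(1,s)]$. We use three known results.

**(P1)** For $1\le s\le s'\le s''$, we have $\pi(s,s'')\asymp\pi(s,s')\pi(s',s'')$ [15, Theorem 1.3].

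**(P2)** For some $\eta>0$, we have $\pi(s,s')\ge c(s/s')^{2-\eta}$ [16, Section 2.4].

**(P3)** For each $\delta>0$ there is $k$ with the following property. At density $(1+kw(s))n$, the discs cross a $4s\times2s$ rectangle the long way with probability at least $1-\delta$. At density $(1-kw(s))n$, they cross it the short way with probability at most $\delta$ [16, Theorem 2.4].

Reference [15] uses square annuli, which changes only constants. Reference [16] obtains (P2) and (P3) by an adaptation of Kesten's theory [17], presented there in outline. Only the upper bound in part (b) of the theorem uses these three inputs.

By (P1) and (P2),

$$w(2s)\asymp w(s),\qquad w(s')\le C(s/s')^\eta\, w(s)\quad(s\le s').\tag{C1}$$

Let $s_*$ be the smallest power of two with $w(s_*)\le\varepsilon$. Then $w(s_*)\asymp\varepsilon$ and $\varepsilon^{-1/2}\le s_*\le C\varepsilon^{-1/\eta}$. We take the grid spacing to be $\ell=5s_*$.

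Changing the density is equivalent, by dilation, to changing the linking distance. By (P3) and (C1), short-way crossings in $\Gamma(1-\varepsilon)$ are as unlikely as we wish at a large constant multiple of $s_*$. Counting chains of such crossings gives exponential decay on that scale. Hence $L_0\le C\ell$.

### 1. Stability of Four Arms

We adapt a recursion of Garban, Pete and Schramm [18]. Restrict a graph to the centers in an annulus, and call a component *crossing* if it comes within distance 2 of both boundary circles.

For small $\beta$, let $\mathcal M(i,j)$ be the event that some graph between $\Gamma(1-\beta)$ and $\Gamma(1+\beta)$ has two crossing components in the annulus with radii $2^i,2^j$. Write $\mu(i,j)$ for its probability, with $\mu=1$ if $j\le i$. We claim that there are constants $B,c_0$ such that

$$\mu(i,j)\le B\,\pi(2^i,2^j)\quad\text{for }4\le i<j\le j_0,\quad\text{provided }\beta\le c_0w(2^{j_0}).\tag{C2}$$

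For $j-i\le4$, this follows from (P2). Otherwise, start with a graph witnessing $\mathcal M(i,j)$. One at a time, reset the links with both ends in the annulus $(2^{i+1},2^{j-1})$ to their state in $\Gamma(1)$.

If two crossing components remain at the end, the critical discs have two separate occupied crossings of the annulus $(2^{i+1}+2,2^{j-1}-2)$. They therefore have four alternating arms. This has probability at most $C\pi(2^i,2^j)$.

If not, some link with length within $\beta$ of 1 changes the number of crossing components. Without that link, its ends lie in distinct components, each reaching a boundary circle. Suppose one end has norm in $[2^l,2^{l+1})$. Then $\mathcal M(4,l-2)$ holds around that end, while $\mathcal M(i,l-1)$ and $\mathcal M(l+2,j)$ hold around the origin.

These three annuli are disjoint and contain neither end of the link. The Mecke formula gives

$$\mu(i,j)\le C\pi(2^i,2^j)+C\beta\sum_{l=i+1}^{j-2}4^l\,\mu(4,l-2)\,\mu(i,l-1)\,\mu(l+2,j).$$

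Induct upward in $j$ and, for fixed $j$, downward in $i$. By (P1) and (C1), the right side is at most

$$\pi(2^i,2^j)\Big[C+CB^3\beta\sum_{l\le j_0}\frac1{w(2^l)}\Big]\le\pi(2^i,2^j)\,[C+C'B^3c_0].$$

Choosing $B$ large and then $c_0$ small proves (C2).

### 2. Construction of the Circuit

Center coordinates at a grid site, and put $r_\pm=1\pm k_0\varepsilon$. Apply (P3) to a bounded number of rectangles of size a small multiple of $s_*$. For a large integer $k_0$, both of the following hold with probability at least $1-\delta/2$:

- $\Gamma(r_+)$ contains a cycle of odd winding number in $7s_*\le|x|\le8s_*$.
- Every cluster of $\Gamma(r_-)$ meeting $|x|\le8s_*$ has diameter less than $s_*/2$.

Take such a cycle, together with all the $\Gamma(r_-)$ clusters of its vertices. Examine the links in decreasing order of length. Delete each link if a cycle of odd winding number remains without it. The surviving links form a single cycle in $6s_*\le|x|\le9s_*$.

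Let $H_{\mathbf v}$ be this cycle together with all links shorter than $3/4$ attached to it.

Cycles built around sites $5s_*$ apart must intersect, since each passes both through the other's central hole and outside its annulus. Two intersecting links of length at most $r_+$ have ends within $r_+/\sqrt2<3/4$ of each other. Hence the graphs of neighboring sites share a vertex.

### 3. The Cost of the Circuit

We count expensive links by four-arm events, as in critical lattice first-passage percolation [19]. Consider a surviving link $e$ with length in $(1-(j+1)\varepsilon,\,1-j\varepsilon]$, where $-k_0\le j\le\varepsilon^{-1/2}$. Put $\beta=(|j|+k_0+1)\varepsilon$.

When $e$ was examined, its ends had no other connection within distance $s_*$ of its midpoint. Such a connection could have replaced $e$ without changing the winding number.

At that time, the graph contained every link of $\Gamma(1-\beta)$ touching its vertex set. Adding the rest of $\Gamma(1-\beta)$ therefore creates no such connection. The two arms of the final cycle leaving $e$ show that $\mathcal M(4,j_0)$ holds around its midpoint whenever $2^{j_0}\le s_*$.

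Let $s=2^{j_0}$ be the largest such scale with $\beta\le c_0w(s)$. By (C1) and (C2),

$$\frac{s_*}s\le C(\beta/\varepsilon)^{1/\eta},\qquad \mu(4,j_0)\le\frac C{s^2\beta}.$$

The event $\mathcal M(4,j_0)$ and the count $\mathcal N_e$ depend on disjoint regions, and $e^{C_1\mathcal N_e}$ has bounded mean. On average there are $O(\varepsilon s_*^2)$ candidate links in this range of lengths, each with hopping time at most $Ce^{-j}\tau(R)$. By the Mecke formula, the surviving ones contribute on average at most

$$C\,\frac{\varepsilon s_*^2}{s^2\beta}\,e^{-j}\tau(R)\le C(|j|+k_0+1)^{2/\eta}e^{-j}\tau(R)$$

to the first term of (13). The sum over $j$ is at most $C_\delta\tau(R)$.

All shorter links in the block together contribute at most $Cs_*^2e^{-\sqrt R}\tau(R)$ on average. The second term of (13) contributes at most $Cs_*^2R^2$. Both are below $\tau(R)$ for large $R$ if $C_0>2+2/\eta$ in (4).

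By Markov's inequality, we may also require that the total cost be at most $\Theta=C'_\delta\tau(R)$, losing at most another $\delta/2$ in probability. This proves Lemma 7 for $d=2$. ∎
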